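\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Ht}{\widetilde{\mathcal H}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\allowdisplaybreaks

\begin{document}

\title{Completeness and Scattering in\\ Discrete Quantum Mechanics with $|q|=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Odake and Sasaki found four difference Hamiltonians, with the sinusoidal
coordinates $e^{\pm x}$, $\cosh x$ and $\sinh x$, which have finitely many
eigenstates described by $q$-orthogonal polynomials with $|q|=1$. We give
the complete spectral resolution of all four, for every $q\neq1$ on the unit
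circle. The Hamiltonians are essentially self-adjoint, the polynomial states
are their only bound states, and the conjectured normalisation constants are
correct. The rest of the spectrum is absolutely continuous, with explicit
eigenfunctions and scattering amplitudes. For $\sinh x$ this solves a
four-parameter difference Schr\"odinger equation with both transmission and
reflection.
\end{abstract}

\section{Introduction}

In discrete quantum mechanics with pure imaginary shifts (idQM) the
Schr\"odinger equation is an analytic difference equation. In \cite{os}, to
be called OS, Odake and Sasaki constructed four solvable idQM systems with
the sinusoidal coordinates $\eta(x)=e^{-x},e^x,\cosh x,\sinh x$, labelled
(v)--(viii). Each has finitely many eigenfunctions $\phi_0P_n(\eta)$. Here
$P_n$ is an Askey-Wilson polynomial with $q=e^{-i\gamma}$, or a limit of one,
and the weight $\phi_0^2$ is made of quantum dilogarithms. OS proved that the
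Hamiltonian is hermitian on the span of these states, under inequalities
which can be met only if $\gamma<2\pi/5$. They conjectured the norms. They
also asked for larger parameter ranges, for $q=-1$, for the less generic
factorisations of the $\cosh x$ potential, and for the scattering amplitudes.

Parts of this programme are covered by other work. The operator (vii) on the
half line is diagonalised by Ruijsenaars' hypergeometric function \cite{r1}.
For four real parameters in a polytope, its Hilbert space theory, bound
states included, is due to Ruijsenaars \cite{r3}. Groenevelt and Ledoux
\cite{gl} have recently proved unitarity of the same transform in a domain of
complex parameters. The norm of $\phi_0$ in (vii) is the hyperbolic
Askey-Wilson integral \cite{r3,st}. Limits of Ruijsenaars' function are
studied in \cite{lr}. Less is known about (viii), where the continuum is
doubly degenerate. The subfamily $V(x)=\cosh(x+i\sigma)/\cosh x$, with one
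coupling $\sigma$, is treated in \cite{r00} when it is reflectionless, in
\cite{hr} for another sequence of couplings, and in Haworth's thesis
\cite{ha} for parameters in a polytope. For a second subfamily with one
coupling, Odake and Sasaki \cite{os2} derived amplitudes from a conjectured
connection formula.

In this paper we determine the spectral resolution of all the systems
(v)--(viii), with all their parameters, for $0<\gamma<2\pi$. For the
potentials of OS our range is a whole connected component of the set on which
$\phi_0$ is square integrable. To our knowledge the results for (v), (vi) and
the four-parameter system (viii) are new. Those for (vii) overlap with
\cite{r3,gl}. In \cite{r3,hr} the self-adjoint operator is defined through
its eigenfunction transform. Here it is the closure of the difference
operator on a domain given in advance.

We use three earlier ideas: Ruijsenaars' Barnes integral \cite{r1}; the
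combination of its two continuations $x\to x\pm i\frac\pi2$, as in \cite{hr};
and the construction of a resolvent from a Casoratian and a periodic Cauchy
kernel, as in Faddeev and Takhtajan \cite{ft}.

Section two introduces the systems, their domains and a formula for the Green
function. Section three contains the theorem and its proof, and section four
some consequences and limitations. The Barnes integral is analysed in
Appendix A. Appendix B lists the properties of the hyperbolic gamma function
and translates our formulas into those of OS.

\section{Difference Hamiltonians with $|q|=1$}

\subsection{Weight functions and parameter ranges}

Let $0<\gamma<2\pi$ and $Q=\gamma+2\pi$, and let $G$ be the hyperbolic gamma
function with periods $\gamma$ and $2\pi$ (Appendix B). We write
$G(u\pm v)=G(u+v)G(u-v)$ and $f^*(x)=f(x^*)^*$. System (v) is the mirror
image of (vi), so we omit it. Each system has parameters
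$t=(t_1,\dots,t_4)$, and we put
\begin{equation}
 \sigma=\tfrac12\Bigl(Q-\sum_jt_j\Bigr),\qquad \hat t_1=-\sigma,\qquad
 \hat t_j=Q-\sigma-t_1-t_j\quad(j=2,3,4).
\end{equation}
Let $\mu_j=m_j+ib_j$ $(j=1,2)$ with $m_j,b_j$ real, and $b=b_1+b_2$. The
interval $J$, the auxiliary function $\varphi$ and the weight $w$ are
\begin{align*}
 \text{(vi)}:\quad&J=\mathbb R,\quad\varphi=e^x,\quad
   t=(\mu_1,\mu_2,\mu_1^*,\mu_2^*),\\
 &w=e^{-2\sigma x/\gamma}\prod_{j=1}^2G(\mu_j+ix)G(\mu_j^*-ix)\,
   e^{(Q/2-m_j)(x+b_j)/\gamma},\\
 \text{(vii)}:\quad&J=(0,\infty),\quad\varphi=2\sinh x,\quad
   t^*\text{ a permutation of }t,\\
 &w=4\sinh x\,\sinh\tfrac{2\pi x}\gamma\,\prod_{j=1}^4G(t_j\pm ix),\\
 \text{(viii)}:\quad&J=\mathbb R,\quad\varphi=2\cosh x,\quad
   t=(\mu_1,\mu_2,\mu_1^*-\pi,\mu_2^*-\pi),\\
 &w=2\cosh x\prod_{j=1}^2G\bigl(\mu_j\pm(ix+\tfrac\pi2)\bigr)
   G\bigl(\mu_j^*\pm(ix-\tfrac\pi2)\bigr).
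\end{align*}
Up to a constant, $w$ is the $\phi_0^2$ of OS (Appendix B). In (vii) they
take $t=(\mu_1,\mu_2,\mu_1^*,\mu_2^*)$, while we also allow real $t_j$.
Throughout we assume
\begin{equation}
 \sigma>0,\qquad\text{(vi): }m_j>0,\qquad
 \text{(vii): }0<\re t_j<Q-\tfrac\gamma2,\qquad
 \text{(viii): }m_j>\tfrac\pi2.
 \label{range}
\end{equation}
The upper bound in (vii) is automatic for two conjugate pairs, and also when
$\sigma\geq\frac\gamma4$. For comparison, OS require $\sigma>\gamma$,
together with $\gamma<m_j<\pi$ in (vi), (vii) and
$\frac\pi2+\gamma<m_j<\frac{3\pi}2$ in (viii). From \eqref{range} we get
$w>0$ on $J$, $\sigma<\frac Q2$ and $0<\re\hat t_j<Q$ for $j\geq2$. In (vi)
we get $m_j<\frac Q2$, and in (viii)
\begin{gather}
 \hat t_2=\tfrac\gamma2-ib,\qquad\hat t_3=\tfrac Q2+m_2-m_1,\qquad
 \hat t_4=\tfrac Q2+i(b_2-b_1),\nonumber\\
 m_j<Q-\tfrac\gamma2-\tfrac\pi2,\qquad\sigma+|m_1-m_2|<\tfrac Q2.
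 \label{ineq8}
\end{gather}
Parameters are called \emph{generic} if $\gamma/\pi$ is irrational and $t$
avoids countably many hyperplanes. Generic parameters are dense.

A prime always denotes the shift $t_j\to t_j+\frac\gamma2$ of all four
parameters, so $\sigma'=\sigma-\gamma$. Define
\begin{equation}
 Df(x)=i\bigl(f(x-i\tfrac\gamma2)-f(x+i\tfrac\gamma2)\bigr),\qquad
 W=w'/\varphi^2,\qquad\Ht=-w^{-1}DWD.
\end{equation}
Then $\Ht f=V(x)(f(x-i\gamma)-f(x))+V^*(x)(f(x+i\gamma)-f(x))$ with
$V(x)=W(x-i\frac\gamma2)/w(x)$. In (vi),
$V=e^{i\sigma}\prod_{j=1}^2(1-e^{i\mu_j-x})$. In the other cases
$V=\cV(z)$ and $V^*=\cV(-z)$, where
\begin{equation}
 \cV(z)=\frac{\prod_{j=1}^42\sin\frac12(t_j+z)}{4\sin z\,\sin(z+\frac\gamma2)},
 \qquad\text{(vii): }z=ix,\qquad\text{(viii): }z=ix+\tfrac\pi2.
\end{equation}
These are the potentials of OS, whose Hamiltonian is
$w^{1/2}\circ\Ht\circ w^{-1/2}$. We work with $\Ht$ in $L^2(J,w\,dx)$, with
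inner product $(\,\cdot\,,\cdot\,)$. Put $\rho=\pi b/\gamma$ in (viii) and
$\rho=0$ otherwise. By \eqref{Gas},
\begin{equation}
 w(x),\ W(x)\simeq e^{\pm\rho}e^{\mp2\sigma x/\gamma}\qquad(\re x\to\pm\infty),
 \label{was}
\end{equation}
except that in (vi) $w\simeq\text{const}\times e^{Qx/\gamma}$ as
$\re x\to-\infty$.

We parametrise the energy by
\begin{equation}
 E(p)=2\cos p-2\cos\sigma,\qquad
 \cE_n=E(\sigma-n\gamma)=4\sin\tfrac{n\gamma}2\,\sin(\sigma-\tfrac{n\gamma}2).
\end{equation}
Up to sign, the eigenpolynomials $P_n$ in $\eta(x)$ of OS are real and
satisfy the shift relations
\begin{equation}
 P_0=1,\qquad DP_n=\cE_n\,\varphi P'_{n-1},\qquad-D(W\varphi P'_{n-1})=wP_n
 \label{shift}
\end{equation}
\cite[\S3.5]{os}. These are algebraic identities for the Askey-Wilson
polynomials and their limit, so they hold for all parameter values. They give
$\Ht P_n=\cE_nP_n$.

\subsection{Hermiticity}

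Let $\mathcal S$ be the strip $|\im x|\leq\frac\gamma2$. We call $f$
\emph{regular} if it is continuous on $\mathcal S$ and holomorphic inside,
and if $g=WDf$ extends from $\mathbb R$ to a function with the same two
properties. In (vii) $f$ must also be even. For regular $f$ we read $\Ht f$
as $-Dg/w$. We say that $f$ has \emph{order} $a$ if
\begin{equation}
 |f(x+iy)|\,w(x)^{1/2}+|g(x+iy)|\,w(x)^{-1/2}=O(e^{a|x|/\gamma})
 \qquad(x\to\pm\infty),
 \label{order}
\end{equation}
uniformly in $|y|\leq\frac\gamma2$. In (vi) we require instead that the left
side decays exponentially as $x\to-\infty$. This holds if $f=O(1)$ and
$g=O(e^{2\pi x/\gamma})$ there, because $\gamma<2\pi$. The domain $\cD$
consists of the regular $f$ of negative order with $\Ht f\in L^2(J,w\,dx)$.

\begin{lemma}\label{sym}
On $\cD$ the operator $\Ht$ is densely defined, symmetric and non-negative.
For $0\leq n<\sigma/\gamma$ we have $P_n\in\cD$, and $h_n=(P_n,P_n)$
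satisfies $h_n=\cE_nh'_{n-1}>0$ if $n\geq1$.
\end{lemma}

\begin{proof}
Shifting the contour in each of the two terms of $Dg_2$ gives
\begin{equation}
 (f_1,\Ht f_2)=-\int_Jf_1^*Dg_2\,dx=\int_J(Df_1)^*\,W\,Df_2\,dx .
 \label{parts}
\end{equation}
In (vii) the integrands are even and we integrate over $\mathbb R$. The
functions $\cosh(x+i\frac\gamma2)\cosh(x-i\frac\gamma2)P(x)e^{-x^2}$, with
$P$ a polynomial (even in (vii)), are dense, and they lie in $\cD$. Indeed,
the only possible poles of $W$ in $\mathcal S$ are $\pm i\frac\pi2$ in
(viii), and $Df$ vanishes there. In (vii), $Dg=O(x^2)$ at the origin. Finally
$W\varphi$ has no poles in $\mathcal S$, so \eqref{shift} and \eqref{was}
give $P_n\in\cD$. The recurrence follows from \eqref{shift} by the contour
shift of \eqref{parts}.
\end{proof}

\subsection{Casoratian and Green function}

A \emph{solution} is a regular $f$ with $Dg=-Ewf$ on $\mathbb R$. The
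Casoratian of two solutions with the same $E$ is
\begin{align}
 [f_1,f_2](x)&=iW(x)\bigl(f_1(x+i\tfrac\gamma2)f_2(x-i\tfrac\gamma2)
   -f_1(x-i\tfrac\gamma2)f_2(x+i\tfrac\gamma2)\bigr)\nonumber\\
 &=f_1(x\pm i\tfrac\gamma2)g_2(x)-f_2(x\pm i\tfrac\gamma2)g_1(x).
 \label{cas}
\end{align}
If $w^{1/2}f_j\simeq e^{a_jx/\gamma}$ as $\re x\to+\infty$, then
\begin{equation}
 [f_1,f_2]\simeq2\sin\tfrac12(a_2-a_1)\;e^{(a_1+a_2)x/\gamma}.
 \label{casas}
\end{equation}
Put $X=2\cosh\frac{2\pi x}\gamma$ in (vii) and $X=e^{2\pi x/\gamma}$
otherwise, and let $Y=\frac\gamma{2\pi}\frac{dX}{dx}$. Both change sign under
$x\to x\pm i\frac\gamma2$. Hence $Xf$ is a solution whenever $f$ is.

\begin{lemma}\label{liou}
Let $f_1,f_2$ be solutions of orders $a_1,a_2$. In (viii), $[f_1,f_2]$ is
constant if $a_1+a_2<2\pi$. In (vi) and (vii) it is $Y$ times a polynomial in
$X$ of degree at most $\frac{a_1+a_2}{2\pi}-1$. Any three solutions satisfy
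\begin{equation}
 [f_1,f_2](x-i\tfrac\gamma2)\,f_3(x)+\text{cyclic permutations}=0.
 \label{pl}
\end{equation}
\end{lemma}

\begin{proof}
The two expressions in the second line of \eqref{cas} continue $[f_1,f_2]$ to
the lower and the upper half of $\mathcal S$. Its values at
$x\mp i\frac\gamma2$ differ by a multiple of $f_1Dg_2-f_2Dg_1=0$. So it is
entire and $i\gamma$-periodic, and by \eqref{order} it is a Laurent
polynomial in $e^{2\pi x/\gamma}$ with exponents of modulus at most
$\frac{a_1+a_2}{2\pi}$. In (vii) it is odd, and in (vi) it vanishes at
$-\infty$. The identity \eqref{pl} is the expansion of a determinant with a
repeated row.
\end{proof}

Define the kernel
\begin{equation}
 \langle f_1,f_2\rangle(x,y)=\frac{f_2(x)f_1(y)-f_1(x)f_2(y)}{X(x)-X(y)}
 \qquad(x,y\in J),
\end{equation}
which is smooth on the diagonal. Note that $\langle f,Xf\rangle=f(x)f(y)$.

\begin{lemma}\label{green}
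Let $f_1,f_2$ be solutions with $[f_1,f_2]=\kappa Y$, where $\kappa$ is a
non-zero constant. Suppose that they have order less than $2\pi$, and in
(viii) that they have negative order as $x\to-\infty$. Then for
$h\in C_c^\infty(J)$ the function
$u(x)=\int_J\langle f_1,f_2\rangle(x,y)h(y)w(y)\,dy$ lies in $\cD$, and
$(\Ht-E)u=\gamma\kappa h$.
\end{lemma}

\begin{proof}
Let $I_j(x)=\int_Jf_j(y)h(y)w(y)\,dy/(X(x)-X(y))$. This function is
$i\gamma$-periodic, holomorphic off $\mathbb R+i\gamma\mathbb Z$, and
$O((1+|X|)^{-1})$ for large $|\re x|$. By the Sokhotski-Plemelj formula,
\[
 I_j(x-i0)-I_j(x+i0)=i\gamma f_j(x)h(x)w(x)/Y(x),
\]
where $h$ is extended evenly in (vii). The jumps cancel in $u=f_2I_1-f_1I_2$,
so $u$ is holomorphic inside $\mathcal S$. By periodicity,
\[
 g_u:=WDu=g_2(x)I_1(x+i\tfrac\gamma2)-g_1(x)I_2(x+i\tfrac\gamma2).
\]
Hence $u$ is regular and of negative order. The boundary values
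$g_u(x\mp i\frac\gamma2)$ involve $I_j(x\pm i0)$. Therefore
\[
 Dg_u=-Ewu+\frac{\gamma hw}Y\,[f_1,f_2](x+i\tfrac\gamma2)
     =-Ewu-\gamma\kappa hw.\qedhere
\]
\end{proof}

\section{Spectral Resolution}

For a wave number $k>0$ put $p=-i\gamma k$, so that
$E(p)=2\cosh\gamma k-2\cos\sigma$. Let $\nu=\pi\sigma/\gamma$.

\begin{theorem}
Let $0<\gamma<2\pi$ and assume \eqref{range}.

\smallskip\noindent
{\rm1)} $\Ht$ is essentially self-adjoint on $\cD$.

\smallskip\noindent
{\rm2)} The eigenvalues of its closure are exactly the $\cE_n$ with
$0\leq n<\sigma/\gamma$. They are simple, with eigenfunctions $P_n$, and
\begin{gather}
 h_n(t)=h_0(t+\tfrac{n\gamma}2)\prod_{l=1}^n4\sin\tfrac{l\gamma}2\,
   \sin(\sigma-n\gamma+\tfrac{l\gamma}2),\label{hn}\\
 h_0(t)=\sqrt{2\pi\gamma}\;G(2\sigma)\,\mathcal N
   \prod_{j=1}^2\prod_{l=3}^4G(t_j+t_l).\label{h0}
\end{gather}
Here $\mathcal N=e^{\sigma b/\gamma}$ in (vi),
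$\mathcal N=G(t_1+t_2)G(t_3+t_4)$ in (vii), and
$\mathcal N=|G(\mu_1+\mu_2)|^2$ in (viii). These are the norms conjectured in
OS.

\smallskip\noindent
{\rm3)} In (vi) and (vii) there is a solution $\Psi_p$ of energy $E(p)$ with
$w^{1/2}\Psi_p\simeq e^{-ikx}+re^{ikx}$ as $x\to+\infty$, where
\begin{equation}
 r=\frac{G(-2p)}{G(2p)}\prod_{j=1}^4\frac{G(\hat t_j+p)}{G(\hat t_j-p)}.
 \label{r}
\end{equation}
In (vi) the factor $j=2$ is replaced by $e^{-bp/\gamma}$. In (viii) there are
solutions $\Psi^\tau_p$ $(\tau=\pm1)$ with
\begin{equation}
 w^{1/2}\Psi^\tau_p\simeq
 \begin{cases}e^{i\tau kx}+R_\tau e^{-i\tau kx}&(x\to-\tau\infty)\\
 Te^{i\tau kx}&(x\to\tau\infty),\end{cases}
 \label{scat}
\end{equation}
\begin{align}
 T&=\frac{G(p-\sigma)G(p+\sigma+\gamma)G(p+\frac\gamma2\pm ib)}
   {G(2p)G(2p+\gamma)}\nonumber\\
 &\qquad\times G\bigl(p+\tfrac Q2\pm(m_1-m_2)\bigr)
   G\bigl(p+\tfrac Q2\pm i(b_1-b_2)\bigr),\label{T}\\
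 R_\tau&=T\Bigl(\frac{i\cosh\rho\,\sin\nu}{\sinh\pi k}
   -\tau\,\frac{\sinh\rho\,\cos\nu}{\cosh\pi k}\Bigr).\label{R}
\end{align}

\noindent
{\rm4)} The map
$f\mapsto\bigl(h_n^{-1/2}(P_n,f),\ (2\pi)^{-1/2}(\Psi^{(\tau)}_p,f)\bigr)$
extends from $C_c^\infty(J)$ to a unitary operator from $L^2(J,w\,dx)$ onto
$\mathbb C^{\lceil\sigma/\gamma\rceil}\oplus L^2(\mathbb R_{>0},dk)^{\oplus d}$
which diagonalises the closure of $\Ht$. Here $d=1$ in (vi), (vii) and $d=2$
in (viii). Thus the continuous spectrum is $[4\sin^2\frac\sigma2,\infty)$,
and it is purely absolutely continuous of multiplicity $d$.
\end{theorem}

From now on $p$ is complex. Let $\Sigma$ be the strip
$-\varepsilon<\re p<\sigma+\varepsilon$, with $\varepsilon>0$ small, and put
\begin{equation}
 \Delta(p)=G(p-\sigma)\,G(2\pi-\sigma-p).
\end{equation}
In \S\ref{s:half} and \S\ref{s:line} we prove part 3) and construct a kernel
$\cG_p(x,y)$, meromorphic in $p$, with four properties.
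\begin{itemize}
\item[(G1)] For non-real $p$ with small $\re p>0$, outside a discrete set,
 $\cG_p$ has the form $\langle f_1,f_2\rangle/(\gamma\kappa)$ with $f_1,f_2$
 as in Lemma \ref{green} and $E=E(p)$.
\item[(G2)] $\cG_p/\Delta(p)$ is holomorphic in $\Sigma$, and continuous in
 $x$, $y$ and the parameters.
\item[(G3)] For $p=-i\gamma k$,
 \ $\cG_p-\cG_{-p}=(2\gamma\sin p)^{-1}\sum_\tau
 \Psi^{(\tau)}_p(x)\,\overline{\Psi^{(\tau)}_p(y)}$.
\item[(G4)] For generic parameters, the residue of $\cG_p$ at
 $p=\sigma-n\gamma>0$ has rank at most one. As $p\to\sigma$,
 $\cG_p\simeq A(p)/(2\gamma\sin\sigma)$, where $A=r$ in (vi), (vii) and $A=T$
 in (viii).
\end{itemize}
The rest of the theorem is deduced from these in \S\ref{s:compl} and
\S\ref{s:norm}.

\subsection{Continuum solutions}

Following \cite{r1}, put
\begin{gather}
 F(z,p;t)=\frac1{i\sqrt{2\pi\gamma}}\int\cK(z,s)\,ds,\label{F}\\
 \cK(z,s)=\psi_s(z)\,\frac{G(s-\sigma\pm p)\,G(-s)}{\prod_{j=2}^4G(t_1+t_j+s)},
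 \qquad\psi_s(z)=\frac{G(t_1+s\pm z)}{G(t_1\pm z)},\nonumber\\
 C(p)=G(2p)\prod_{j=1}^4G(\hat t_j-p).\nonumber
\end{gather}
Let $\Lambda=\gamma\mathbb Z_{\geq0}+2\pi\mathbb Z_{\geq0}$. The contour runs
upwards. It separates the \emph{left} poles $-t_1\pm z-\Lambda$ and
$\sigma\pm p-\Lambda$ from the \emph{right} poles $\Lambda$ and
$Q-t_1-t_j+\Lambda$. In (vi) we omit the factor $j=2$ from $\cK$, we take
\[
 \psi_s(z)=\frac{G(t_1+s+z)}{G(t_1+z)}\,e^{-is(z+t_2)/(2\gamma)},\qquad z=ix,
\]
and we replace the factor $j=2$ of $C(p)$ by
$\exp\bigl(\frac{i(\sigma^2-p^2)}{4\gamma}+\frac{b(\sigma+p)}{2\gamma}\bigr)$.
In that case the integral converges for $\re(z+t_2)<Q$. The next lemma is
proved in Appendix A.

\begin{lemma}\label{barnes}
{\rm(a)} $F$ is meromorphic in $(z,p,t)$ and even in $p$. Except in (vi), it
is even in $z$. Counted with multiplicity, its poles lie among the zeros of
the factors $G(t_j\pm z)$ and the poles of the factors $G(\hat t_j\pm p)$.
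With these poles cleared, it is also continuous in $\gamma$. In (vi) only
$G(t_1+z)$, $G(t_3-z)$, $G(t_4-z)$ and $\hat t_1,\hat t_3,\hat t_4$ occur.

\smallskip\noindent
{\rm(b)} We have
\begin{gather*}
 \cV(z)\bigl(F(z+\gamma)-F(z)\bigr)+\cV(-z)\bigl(F(z-\gamma)-F(z)\bigr)=E(p)F(z),\\
 F(z+\tfrac\gamma2)-F(z-\tfrac\gamma2)=2\sin z\;F'(z).
\end{gather*}
In (vi) these read $\Ht F=E(p)F$ and $DF=\mathrm{const}\times e^xF'$.

\smallskip\noindent
{\rm(c)} Let $y_0<\sigma+\re t_1+\frac Q2$, and in (vi) also $y_0<Q-m_2$.
There is $\delta>0$ such that, for every non-real $p$ which is not a pole of
a factor $G(\hat t_j\pm p)$,
\[
 F=\sum_\pm C(\pm p)\,e^{-i(\sigma\pm p)z/\gamma}
   +O\bigl(e^{(\sigma+|\re p|-\delta)\im z/\gamma}\bigr)
\]
as $\im z\to+\infty$ with $|\re z|\leq y_0$. In (vi), $F$ and $F'$ are
bounded as $\re x\to-\infty$ in $\mathcal S$.

\smallskip\noindent
{\rm(d)} For generic parameters and $n\geq0$,
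\[
 F=-\sqrt{2\pi/\gamma}\,\sum_{l=0}^n\Res_{s=l\gamma}\cK+O(1)
 \qquad(p\to n\gamma-\sigma).
\]
Moreover $F/C(-p)\to1$ as $p\to\sigma$.
\end{lemma}

\subsection{$\eta(x)=\cosh x$ and $\eta(x)=e^x$}\label{s:half}

Put $F_p(x)=F(ix,p;t)$. By (a) and \eqref{range} it has no poles in
$\mathcal S$. In (vii),
$WDF_p=-2\sinh\frac{2\pi x}\gamma\prod_jG(t_j'\pm ix)\,F_p'$ by (b). The
zeros of the product cancel the poles of $F'_p$, and its poles lie outside
$\mathcal S$. In (vi), $F_p$ is holomorphic for $|\im x|\leq\gamma$, and
$WDF_p=O(e^{2\pi x/\gamma})$ at $-\infty$ by (b) and (c). We may take
$y_0=\gamma$ in (c). So in both cases, for non-real $p$, $F_p$ is a solution
of order $|\re p|$. The function $\Psi_p=F_p/C(p)$ has the asymptotics in 3),
with $r=C(-p)/C(p)$.

Since $E(2\pi-p)=E(p)$, the function $F_{2\pi-p}$ is a second solution. For
$0<\re p<2\pi$ the two orders add up to $2\pi$. Lemma \ref{liou} and
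\eqref{casas} give
\begin{equation}
 [F_p,F_{2\pi-p}]=2\sin p\;C(p)C(2\pi-p)\,Y,
 \label{cas1}
\end{equation}
and this extends meromorphically to all $p$. Hence (G1) holds for
\begin{equation}
 \cG_p=\frac{\langle F_p,F_{2\pi-p}\rangle}{2\gamma\sin p\;C(p)C(2\pi-p)}
 =\frac{\langle\chi_p,\chi_{2\pi-p}\rangle}{2\gamma\sin\frac{2\pi}\gamma(\pi-p)},
 \qquad\chi_p=\frac{G(2p)F_p}{C(p)}.
 \label{G1}
\end{equation}
Here we used $\sin p\;G(2p)G(4\pi-2p)=\sin\frac{2\pi}\gamma(\pi-p)$.

\emph{Proof of (G2).}
By (a) and $0<\re\hat t_j<Q$ $(j\geq2)$, the function $\chi_p/G(p-\sigma)$ is
holomorphic for $-\varepsilon<\re p<2\pi+\varepsilon$. It remains to cancel
the simple zeros of the sine in \eqref{G1}, at $2(\pi-p)=n\gamma$. At such a
point
\[
 \frac{G\bigl(u\pm(2\pi-p)\bigr)}{G(u\pm p)}
 =\frac{\sin\frac\pi\gamma(u-p)}{\sin\frac\pi\gamma(u+p-2\pi)}=(-1)^n .
\]
For generic parameters the two integrals \eqref{F} have a common contour, so
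$F_{2\pi-p}=(-1)^nF_p$. Thus
$\langle\chi_p,\chi_{2\pi-p}\rangle/\Delta(p)$ vanishes there. By continuity
it does so for all parameters. The quotient by the sine is continuous in the
parameters by Cauchy's formula.

\emph{Proof of (G3).}
Let $p$ be imaginary and outside a discrete set. We have
$\cG_p-\cG_{-p}=\langle F_p,v\rangle/(2\gamma\sin p)$, where
\[
 v=\frac{F_{2\pi-p}}{C(p)C(2\pi-p)}+\frac{F_{2\pi+p}}{C(-p)C(2\pi+p)}
\]
is a solution of order $2\pi$. By \eqref{cas1}, $[F_p,v]=0$. By Lemma
\ref{liou}, $[F_{2\pi-p},v]/Y$ is a polynomial in $X$ of degree at most one.
So \eqref{pl} gives $v=(c_1X+c_2)F_p$, and (c) gives $c_1=1/(C(p)C(-p))$.
Therefore
\begin{equation}
 \cG_p-\cG_{-p}=\frac{F_p(x)F_p(y)}{2\gamma\sin p\;C(p)C(-p)}
 =\frac{\Psi_p(x)\Psi_{-p}(y)}{2\gamma\sin p},
 \label{jump1}
\end{equation}
as an identity of meromorphic functions of $p$. For imaginary $p$ the
conjugate $\Psi_p^*$ is a solution of order $0$, so the same argument shows
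that it is a constant multiple of $F_p$. Its asymptotics then give
$\Psi_p^*=\Psi_{-p}$.

\emph{Proof of (G4).}
For generic parameters $\cG_{-p}$ is regular at $p=\sigma-n\gamma>0$. Indeed,
by \eqref{G1} and (a), its poles with $p-\sigma$ independent of $t$ satisfy
$p-\sigma\in Q+\Lambda$ or $p-\sigma\in-2\pi-\Lambda$, whereas
$0\leq n\gamma<2\pi$. Both assertions now follow from \eqref{jump1} and (d).

\subsection{$\eta(x)=\sinh x$}\label{s:line}

The weight is symmetric in $\mu_1,\mu_2$, so we may assume $m_1\geq m_2$.
With $z=ix+\frac\pi2$ and $\tilde t=(\mu_1-\pi,\mu_2-\pi,\mu_1^*,\mu_2^*)$,
put
\[
 F^{(1)}(x)=F(z,p;t),\qquad F^{(2)}(x)=F(z-\pi,p;\tilde t\,).
\]
The substitution $(z,t)\to(z-\pi,\tilde t)$ preserves $\cV(\pm z)$, $\sigma$,
$\hat t_3$ and $\hat t_4$, and it replaces $\hat t_2$ by $\hat t_2+2\pi$. So
both functions satisfy $\Ht F=E(p)F$. The substitution multiplies $C(p)$ by
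\[
 S(p)=2\sin\tfrac\pi\gamma(\hat t_2-p)=2\cos(\theta+i\rho),
 \qquad\theta=\pi p/\gamma,
\]
and it multiplies $\cK$ by
\begin{equation}
 \Theta(z,s)=\frac{\sin\frac\pi\gamma(t_1+z-2\pi)}
   {\sin\frac\pi\gamma(t_1+s+z-2\pi)}\;2\sin\tfrac\pi\gamma(t_1+t_2+s-2\pi).
 \label{Theta}
\end{equation}

Every zero of $G(u)$ is a zero of $G(u+2\pi)$ of at least the same order.
So by (a) the poles of $F^{(l)}$ in $x$ lie among the zeros of the factors of
$w/\varphi$. By \eqref{ineq8} these are outside $\mathcal S$. By (b),
$WDF^{(l)}=\pm i(w'/\varphi)F^{(l)\prime}$, whose poles lie in
$|\im x|\geq\min_jm_j+\frac\gamma2-\frac\pi2>\frac\gamma2$. Hence both
functions are solutions. Part (c) applies to both with
$y_0=\gamma+\frac\pi2$. For $F^{(2)}$ the required inequality is
$m_2<\frac{3\pi}2$, which holds because $m_2<\pi+\frac\gamma4$. Put
$\omega(p)=e^{i\pi(\sigma+p)/(2\gamma)}$. Using evenness in $z$ we obtain, as
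$x\to\tau\infty$,
\begin{align*}
 F^{(1)}&\simeq\sum_\pm C(\pm p)\,\omega(\pm p)^{-\tau}e^{(\sigma\pm p)|x|/\gamma},\\
 F^{(2)}&\simeq\sum_\pm S(\pm p)C(\pm p)\,\omega(\pm p)^{\tau}e^{(\sigma\pm p)|x|/\gamma}.
\end{align*}
For $|\re p|<\frac\delta2$ the error is smaller than both terms.

In the combination
\begin{equation}
 f^\tau=F^{(2)}-S(p)\,\omega(p)^{2\tau}F^{(1)}
\end{equation}
the term $e^{(\sigma+p)|x|/\gamma}$ cancels at $\tau\infty$. We find
$f^\tau\simeq d_\tau e^{(\sigma-p)|x|/\gamma}$ at $\tau\infty$, and
$f^\tau\simeq c_\tau e^{(\sigma+p)|x|/\gamma}+e_\tau e^{(\sigma-p)|x|/\gamma}$
at $-\tau\infty$, with
\begin{align*}
 c_\tau&=-2i\tau\,\omega(p)^\tau\sin(\nu+\theta)\,S(p)\,C(p),\\
 d_\tau&=-2i\tau\,\omega(p)^\tau e^{-\tau\rho}\sin2\theta\;C(-p),\\
 e_\tau&=-4i\tau\,\omega(p)^\tau
   (\cos\theta\cosh\rho\sin\nu-\tau\sin\theta\sinh\rho\cos\nu)\,C(-p).
\end{align*}
By \eqref{was}, $\Psi^\tau_p=e^{\tau\rho/2}f^\tau/c_\tau$ satisfies
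\eqref{scat} with
\begin{equation}
 T=\frac{\sin2\theta\;C(-p)}{\sin(\nu+\theta)\,S(p)\,C(p)},\qquad
 \frac{R_\tau}T=\frac{\cosh\rho\sin\nu}{\sin\theta}
   -\tau\,\frac{\sinh\rho\cos\nu}{\cos\theta}.
 \label{TR}
\end{equation}
The second formula is \eqref{R}. The first becomes \eqref{T} by
\eqref{ineq8}, the reflection formula for $G$, and
\begin{gather*}
 2\sin2\theta\;G(-2p)=\frac{-1}{G(2p+\gamma)},\qquad
 2\sin(\nu+\theta)\,G(-\sigma-p)=\frac{-1}{G(p+\sigma+\gamma)},\\
 S(p)\,G(\hat t_2-p)=\frac1{G(p+\frac\gamma2+ib)}.
\end{gather*}

By Lemma \ref{liou} and \eqref{casas}, $[\Psi^-_p,\Psi^+_p]=-2T\sin p$. So
$[\Psi^-_p,X\Psi^+_p]=2T\sin p\;Y$. For $0<\re p<\frac\delta2$ the pair
$\Psi^-_p,X\Psi^+_p$ meets the growth conditions of Lemma \ref{green}. Hence
(G1) holds for
\begin{equation}
 \cG_p=\frac{\langle\Psi^-_p,X\Psi^+_p\rangle}{2\gamma T\sin p}
 =\frac{\langle f^-,Xf^+\rangle}{\gamma\kappa},
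 \label{G2}
\end{equation}
where $\kappa=2e^\rho c_-d_+\sin p$. Since
$G(\pm2p)=-1/(4\sin p\,\sin2\theta)$,
\[
 \kappa=\Delta(p)\,G(\hat t_2+p)\,G(\hat t_2+2\pi-p)\,
   G(\hat t_3\pm p)\,G(\hat t_4\pm p).
\]

\emph{Proof of (G2).}
By \eqref{ineq8}, $\kappa/\Delta$ has neither zeros nor poles in $\Sigma$. So
it suffices to show that $f^\tau/\Delta$ is holomorphic there. By (a),
$f^\tau/G(-\sigma\pm p)$ is holomorphic in $\Sigma$, because $S(p)$ cancels
the poles of $F^{(1)}$ at $p\in\hat t_2+\gamma\mathbb Z_{\geq0}$. Now
$\Delta=-2\sin(\nu+\theta)\,G(-\sigma\pm p)$, so we must show that this
quotient vanishes at $p=n\gamma-\sigma$, $n\geq1$. By continuity we may take
generic parameters, and then it is enough that $f^\tau$ has no pole there. By
\eqref{Theta}, $\Theta(z,l\gamma)$ equals the constant
$\Theta_0=2\sin\frac\pi\gamma(t_1+t_2-2\pi)$ for every integer $l$. So (d)
gives
\begin{equation}
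 \Res_{p=n\gamma-\sigma}F^{(2)}=\Theta_0\Res_{p=n\gamma-\sigma}F^{(1)}
 \qquad(n\geq0).
 \label{resprop}
\end{equation}
At the same point,
$S(p)\omega(p)^{2\tau}=2(-1)^n\sin\frac\pi\gamma(Q-t_1-t_2-n\gamma)=\Theta_0$.
The residue of $f^\tau$ therefore vanishes.

\emph{Proof of (G3).}
Let $p$ be imaginary. By Lemma \ref{liou} and \eqref{pl}, every solution of
order $0$ is a constant linear combination of $\Psi^+_p$ and $\Psi^-_p$, and
likewise of $\Psi^+_{-p}$ and $\Psi^-_{-p}$. Comparing asymptotics gives
$(\Psi^\tau_p)^*=\Psi^\tau_{-p}$ and
\begin{equation}
 \Psi^-_p=R_-(p)\Psi^-_{-p}+T(p)\Psi^+_{-p},\qquad
 \Psi^+_{-p}=R_+(-p)\Psi^+_p+T(-p)\Psi^-_p .
 \label{conn}
\end{equation}
Write \eqref{G2} as
\[
 \cG_p=\frac{\Psi^+_p(x)\Psi^-_p(y)}{2\gamma T\sin p}
 -\frac{X(y)}{X(x)-X(y)}\,
 \frac{\Psi^+_p(x)\Psi^-_p(y)-\Psi^-_p(x)\Psi^+_p(y)}{\gamma\,[\Psi^-_p,\Psi^+_p]}.
\]
The last fraction does not depend on the choice of basis, so it is even in
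$p$. Thus
\[
 2\gamma\sin p\,(\cG_p-\cG_{-p})=\frac{\Psi^+_p(x)\Psi^-_p(y)}{T(p)}
   +\frac{\Psi^+_{-p}(x)\Psi^-_{-p}(y)}{T(-p)}.
\]
Insert \eqref{conn}. The coefficient of $\Psi^+_p(x)\Psi^-_{-p}(y)$ is
$R_-(p)/T(p)+R_+(-p)/T(-p)$, which is zero by \eqref{TR}. What remains is
$\sum_\tau\Psi^\tau_p(x)\Psi^\tau_{-p}(y)$.

\emph{Proof of (G4).}
The $F^{(l)}$ are even in $p$. By \eqref{resprop}, the residues of $f^+$ and
$f^-$ at $p=\sigma-n\gamma$ are therefore multiples of one function $P$.
Since $\kappa$ has a simple pole there, the residue of $\cG_p$ is a multiple
of $\langle P,XP\rangle=P(x)P(y)$. As $p\to\sigma$, (d) gives
\[
 f^\tau/C(-p)\to S(-\sigma)-S(\sigma)\,\omega(\sigma)^{2\tau},
\]
which is also the limit of $d_\tau/C(-p)$. Hence
$\Psi^\tau_p/T\to e^{-\tau\rho/2}$, and \eqref{G2} gives the last assertion.

\subsection{Completeness}\label{s:compl}

By (G1) and Lemma \ref{green}, the range of $\Ht-E$ on $\cD$ contains
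$C_c^\infty(J)$ for some $E$ in the upper half plane and for some $E$ in the
lower one. With Lemma \ref{sym} this proves 1). We denote the closure, which
is non-negative, by $\Ht$ again.

If $p$ is non-real and $0<\re p<2\pi$, then $E(p)\notin[0,\infty)$. By (G1),
(G2) and analytic continuation, for $u_1,u_2\in C_c^\infty(J)$,
\begin{equation}
 \bigl(u_1,(\Ht-E(p))^{-1}u_2\bigr)
 =\iint\overline{u_1(x)}\,\cG_p(x,y)\,u_2(y)\,w(x)w(y)\,dx\,dy
 \label{res}
\end{equation}
for all non-real $p\in\Sigma$ with $\re p>0$. We now read off the spectrum.

\emph{Below the threshold.}
The interval $0\leq E<E(0)=4\sin^2\frac\sigma2$ is the image of
$0<p\leq\min(\sigma,2\pi-\sigma)$. On this segment $\Delta$ has poles only at
points with $E(p)=\cE_n$, $n\gamma<\sigma$. By (G2) there is no other
spectrum in the interval. The projection onto the eigenspace of $\cE_n$ has
the kernel
\begin{equation}
 \Pi_n(x,y)=\lim_{p\to\sigma-n\gamma}\bigl(\cE_n-E(p)\bigr)\cG_p(x,y).
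 \label{proj}
\end{equation}
Near $p=\sigma-n\gamma$ the product $(\cE_n-E(p))\Delta(p)$ is holomorphic,
and it is continuous in the parameters. For $n\geq1$ this is because
$n\gamma<2\pi$ and $2\pi-2\sigma+n\gamma>0$. For $n=0$ the product equals
$G(p-\sigma+\gamma)G(Q-\sigma-p)$. So $\Pi_n$ depends continuously on the
parameters. By (G4) its rank is at most one for generic parameters, hence for
all. Since $P_n\neq0$ is an eigenfunction, $\Pi_n=P_n(x)P_n(y)/h_n$.

\emph{At the threshold.}
At $p=0$ the function $\Delta$ has at most a simple pole, while
$E(0)-E(p)\simeq p^2$. So $(E(0)-E(p))\cG_p\to0$, and $E(0)$ is not an
eigenvalue.

\emph{Above the threshold.}
By (G2), the right side of \eqref{res} is continuous up to the imaginary axis
away from $0$. So the spectrum in $(E(0),\infty)$ is absolutely continuous.
The boundary values $E\pm i0$ correspond to $p=\mp i\gamma k$. We have
$dE=2\gamma\sinh\gamma k\,dk$, and $\sin p=-i\sinh\gamma k$ at
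$p=-i\gamma k$. By Stone's formula and (G3), the spectral measure has the
kernel
\[
 \frac{\cG_p-\cG_{-p}}{2\pi i}\,dE
 =\sum_\tau\Psi^{(\tau)}_p(x)\,\overline{\Psi^{(\tau)}_p(y)}\;\frac{dk}{2\pi}.
\]

It follows that the map in 4) is isometric, and that it turns bounded Borel
functions of $\Ht$ into multiplication operators. Its range contains the
discrete part and is invariant under multiplication by bounded Borel
functions of $k$. Suppose that $(\xi_\tau(k))$ is orthogonal to the range.
Then $\sum_\tau\overline{\xi_\tau(k)}\,(\Psi^{(\tau)}_p,u)=0$ for almost all
$k$, simultaneously for all $u$ in a countable dense subset of
$C_c^\infty(J)$. The $\Psi^{(\tau)}_p$ are linearly independent, so $\xi=0$.
This proves 4) and the first half of 2).

\subsection{Normalisation constants}\label{s:norm}

Take $n=0$ in \eqref{proj}. For generic parameters, (G4) and
$E(p)\simeq-2(p-\sigma)\sin\sigma$ give
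\[
 h_0^{-1}=\gamma^{-1}\Res_{p=\sigma}A(p).
\]
The pole comes from the factor $G(p-\sigma)$ in \eqref{r} or \eqref{T}, whose
residue is $\sqrt{\gamma/2\pi}$. In \eqref{r} we use
$G(\hat t_j+\sigma)=1/G(t_1+t_j)$ and $\hat t_j-\sigma=t_l+t_m$, where
$\{j,l,m\}=\{2,3,4\}$. In \eqref{T} we use the reflection formula with
$Q-\sigma-\frac\gamma2=m_1+m_2$ and $\frac Q2-\sigma=m_1+m_2-\pi$. In each
case the result is \eqref{h0}. It extends to all parameters by continuity. In
(vii) it also extends beyond the upper bound in \eqref{range}, by analyticity
in $t$. Iterating $h_n=\cE_nh'_{n-1}$ gives \eqref{hn}. The agreement with
the conjecture of OS is checked in Appendix B. This completes the proof of
the theorem.

\section{Summary and Comments}

The polynomial states found by Odake and Sasaki are exactly the discrete part
of a self-adjoint Hamiltonian, and the Barnes integral \eqref{F} supplies the
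rest. No value of $q$ other than $1$ is exceptional. In particular $q=-1$ is
allowed, and it has one or two bound states.

For (v), (vi), (viii), and for (vii) with two conjugate pairs, the range
\eqref{range} cannot be enlarged continuously without losing the ground
state. At $\sigma=0$ the weight no longer decays. At $m_j=0$, or
$m_j=\frac\pi2$ in (viii), it has a non-integrable singularity in the closure
of $J$.

By \eqref{TR}, the transmission probability of (viii) is
\[
 |T|^2=1-|R_\tau|^2=\frac{\sinh^2\pi k\,\cosh^2\pi k}
   {(\sinh^2\pi k+\sin^2\nu)(\cosh^2\pi k+\sinh^2\rho)}.
\]
This is the formula for the hyperbolic symmetric top II (Scarf II) potential
of ordinary quantum mechanics \cite{ks}, with couplings $\sigma/\gamma$ and
$b/\gamma$. The other two parameters $m_1-m_2$ and $b_1-b_2$ affect only the
phase of $T$. The system is reflectionless if and only if $b=0$ and
$\sigma/\gamma$ is an integer.

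The analogue of the $1/\cosh^2x$ potential considered in \cite{os2} has
$b_j=0$, $|m_1-m_2|=\frac\gamma2$ and $\sigma=\gamma h$. The duplication
formula for $G$ reduces our amplitudes to
\[
 T=\frac{G(p-\gamma h)\,G(p+\gamma h+\gamma)}{G(p)\,G(p+\gamma)},\qquad
 R_\tau=\frac{i\sin\pi h}{\sinh\pi k}\,T.
\]
So that scattering problem is solved without any conjecture. For integer $h$
we recover the reflectionless amplitude of \cite{os2}.

Two regions are not treated here. One is $\sigma\leq0$, where none of the
$P_n$ is normalisable. The other occurs only in (vii), when a real parameter
satisfies $Q-\frac\gamma2\leq t_j<Q$ and hence $\sigma<\frac\gamma4$. There
the poles of $F$ reach the strip $\mathcal S$, and our construction of the
Green function does not apply.

\appendix
\section{Proof of Lemma \ref{barnes}}

\paragraph{(a)}
By \eqref{Gas}, $\cK=O(e^{-Q|\im s|/\gamma})$. In (vi) the rate for
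$\im s\to+\infty$ is $(Q-\re(z+t_2))/\gamma$ instead. So the integral is
holomorphic unless a left pole meets a right pole. This happens when
$t_1\pm z$, $Q-t_j\pm z$ $(j\geq2)$ or $\hat t_j\pm p$ lies in $-\Lambda$.
Moving the contour across finitely many right poles gives the meromorphic
continuation. For irrational $\gamma/\pi$, the residues picked up have at
most a simple pole at a general point of each of these hyperplanes, and the
remaining points form a set of codimension two. The poles at
$t_1\pm z\in-\Lambda$ are cancelled by $1/G(t_1\pm z)$, whose own poles are
the zeros of $G(t_1\pm z)$. After the poles are cleared, the function is
continuous in $\gamma$ off the hyperplanes. Cauchy's formula extends this,
and the bound on the poles, to all points and all $\gamma$. Apart from case
(vi), this is Theorem 2.2 of \cite{r1}. Evenness is clear from $\cK$.

\paragraph{(b)}
From \eqref{Gfe},
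\[
 \psi_s(z+\tfrac\gamma2)-\psi_s(z-\tfrac\gamma2)
 =-4\sin\tfrac s2\,\sin z\;\psi'_{s-\gamma}(z).
\]
Since $-2\sin\frac s2\,G(-s)=G(\gamma-s)$, this gives
\begin{equation}
 \cK(z+\tfrac\gamma2,s)-\cK(z-\tfrac\gamma2,s)=2\sin z\;\cK'(z,s-\gamma).
 \label{K1}
\end{equation}
Next we use the identity
\begin{multline*}
 \prod_{j=1}^42\sin\tfrac{u_j+z}2-\prod_{j=1}^42\sin\tfrac{u_j-z}2\\
 =2\sin z\,\Bigl(\prod_{j=2}^42\sin\tfrac{u_1+u_j}2
  -2\sin\bigl(\tfrac12\textstyle\sum_ju_j\bigr)(2\cos z-2\cos u_1)\Bigr).
\end{multline*}
It is checked by comparing the coefficients of $\sin2z$ and the values at
$z=u_1$. Take $u=(t_1+s-\gamma,t_2,t_3,t_4)$, so that
$\psi_s=(2\cos z-2\cos u_1)\psi_{s-\gamma}$. Let $\mathcal L$ be the
difference operator in (b) and $\lambda(s)=2\cos(s-\sigma)-2\cos\sigma$. Then
\[
 \mathcal L\psi_s=\lambda(s)\,\psi_s
  -2\sin\tfrac s2\prod_{j=2}^42\sin\tfrac{u_1+t_j}2\;\psi_{s-\gamma},
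\]
and therefore
\begin{equation}
 \mathcal L\cK(\cdot,s)=\lambda(s)\,\cK(\cdot,s)
  +\bigl(E(p)-\lambda(s-\gamma)\bigr)\,\cK(\cdot,s-\gamma).
 \label{K2}
\end{equation}
For $z,p,t$ in general position, one contour separates the left and right
poles even after shifts by $\pm\gamma$. Integrating \eqref{K1} and \eqref{K2}
along it gives (b), and the general case follows by continuation.

For (vi), replace $z$ by $z+iL$ and $t$ by $(t_1-iL,t_2-iL,t_3+iL,t_4+iL)$ in
(vii), multiply $\cK$ by $G(t_1+t_2-2iL)$, and let $L\to\infty$. By
\eqref{Gas}, $\cK$ and $\cV(\pm z)$ tend pointwise to $\cK$, $V$ and $V^*$ of
(vi). So \eqref{K2} persists, and \eqref{K1} becomes
$D\cK(\cdot,s)=-ie^{-i(t_1+t_2)/2}e^x\,\cK'(\cdot,s-\gamma)$. All the terms
are integrable for real $x$, because $m_2+\gamma<Q$.

\paragraph{(c)}
Write $z=y+i\xi$ and $s=s_0+iv$, with $y,s_0$ bounded and $\xi>0$ large. By
\eqref{Gas}, at a fixed distance from the poles,
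\begin{multline}
 \gamma\log|\cK|\leq s_0\xi-\bigl(s_0+\re t_1+\tfrac Q2-|y|\bigr)\min(|v|,\xi)\\
 -Q\max(|v|-\xi,0)+O(1).
 \label{est}
\end{multline}
In (vi) this holds for $v\leq0$, and for $v\geq0$ the bound is
$s_0\xi-(Q-m_2-y)v+O(1)$. Choose
$0<\delta<\min(\gamma,\ \sigma+\re t_1+\frac Q2-y_0)$ and
$s_0=\sigma+|\re p|-\delta$. Move the contour to the left across the two
simple poles $s=\sigma\pm p$. By \eqref{Gas}, their residues give the two
main terms, within the stated error. The other points of
$\sigma\pm p-\Lambda$ have real part less than $s_0$. So the new contour can
follow the line $\re s=s_0$, with two kinds of detour.
\begin{itemize}
\item A fixed detour to the left avoids the right poles. On it
 $\psi_s=O(e^{s_0\xi/\gamma})$.
\item Detours of bounded length to the right, near $v=\pm\xi$, avoid the
 poles $-t_1\pm z-\Lambda$. On them \eqref{est} does not depend on $\re s$,
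 up to $O(1)$.
\end{itemize}
The remaining integral is therefore $O(e^{s_0\xi/\gamma})$.

For (vi) with $z=y-i\xi$, take $s_0$ large and fixed, apart from a fixed
detour to the left of the right poles. Up to $O(1)$, $\gamma\log|\cK|$ is at
most $-Q|v|$ for $v\leq0$, and at most $-(s_0+\frac Q2+m_1-m_2)v$ for
$0\leq v\leq\xi$. Beyond $\xi$ this bound continues with the slope
$-(Q-m_2-y)$. So $F$ is bounded. The same holds for $F'$, since
$m_2+\frac\gamma2+|y|<Q$ in $\mathcal S$.

\paragraph{(d)}
As $p\to n\gamma-\sigma$, the only collisions are those of
$\sigma+p-\Lambda$ with $s=0,\gamma,\dots,n\gamma$. Moving the contour to the
right across these points leaves a regular integral, which proves the first
formula. For $n=0$ it reads
$F=G(-\sigma\pm p)/\prod_jG(t_1+t_j)+O(1)$, the product being that in $\cK$.
By evenness the same holds as $p\to\sigma$, and there this expression is
asymptotic to $C(-p)$.

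\section{Hyperbolic Gamma Function and Quantum Dilogarithm}

We use the following properties of the hyperbolic gamma function \cite{r97}.
It is meromorphic, with poles at $-\Lambda$ and zeros at $Q+\Lambda$, counted
with multiplicity. It satisfies
\begin{gather}
 G(u+\gamma)=2\sin\tfrac u2\;G(u),\qquad
 G(u+2\pi)=2\sin\tfrac{\pi u}\gamma\;G(u),\label{Gfe}\\
 G(u)G(Q-u)=1,\qquad G^*=G,\qquad
 \Res_{u=0}G(u)=G(\gamma)=\sqrt{\gamma/2\pi},\nonumber\\
 G(2u)=G(u)\,G(u+\tfrac\gamma2)\,G(u+\pi)\,G(u+\tfrac Q2).\nonumber
\end{gather}
Put $\mathsf e(u)=\exp\frac i{4\gamma}\bigl(\frac{\gamma^2+4\pi^2}{12}-(u-\frac Q2)^2\bigr)$.
For bounded $\re u$ and any $c<1$,
\begin{equation}
 G(u)=\mathsf e(u)^{\pm1}\bigl(1+O(e^{-c|\im u|})\bigr)\qquad(\im u\to\pm\infty).
 \label{Gas}
\end{equation}
In particular $|G(u)|\asymp\exp\bigl((\re u-\frac Q2)|\im u|/2\gamma\bigr)$.
The quantum dilogarithm of OS is given by
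\begin{equation}
 \Phi_{\gamma/2}\bigl(-i(u-\tfrac Q2)\bigr)=G(u)\,\mathsf e(u).
 \label{Phi}
\end{equation}

The parameters $\lambda_j=\alpha_j+i\beta_j$ of OS correspond to ours by
\begin{align*}
 \text{(vi), (vii)}:\quad&\mu_j=\pi+\gamma\lambda_j,\\
 \text{(viii)}:\quad&m_j=\pi+\gamma\alpha_j-\tfrac\pi2\operatorname{sgn}\alpha_j,
  \qquad b_j=\gamma\beta_j\operatorname{sgn}\alpha_j,
\end{align*}
and their integer $K$ is
$-\frac12(\operatorname{sgn}\alpha_1+\operatorname{sgn}\alpha_2)$. With
\eqref{Phi}, their ground states satisfy $\phi_0^2=e^\rho w$.

Each conjectured $h_n$ in \cite[\S3.6]{os} is the product of sines in
\eqref{hn} times the conjectured $h_0$ with $\alpha_j\to\alpha_j+\frac n2$
(the signs of the $\alpha_j$ being kept fixed). So it suffices to compare
$h_0$. Under \eqref{Phi}, the quantum dilogarithms in the conjecture become
$G(\gamma)$, $1/G(\sum_jt_j)=G(2\sigma)$ and the other $G$-factors of
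\eqref{h0}. Also $2\pi G(\gamma)=\sqrt{2\pi\gamma}$. The real exponentials in
the conjecture are $e^{\sigma b/\gamma}$ in (vi) and $e^\rho$ in (viii).
With $M=m_1+m_2$, the factors $\mathsf e(u)$ multiply to
$\exp\frac i{4\gamma}\bigl(\vartheta-2(m_1-m_2)^2\bigr)$, where
\begin{align*}
 \text{(vi)}:\quad&\vartheta=\tfrac13(\gamma^2+4\pi^2)-(\pi-\tfrac\gamma2)^2
   +2MQ-\tfrac34Q^2+2(b_1-b_2)^2,\\
 \text{(vii)}:\quad&\vartheta=Q^2-2(M-Q)^2+4(b_1^2+b_2^2),\\
 \text{(viii)}:\quad&\vartheta=2Q(M-\pi)-\tfrac12Q^2-2(M-\tfrac Q2)^2
   +4(b_1^2+b_2^2).
\end{align*}
Written in terms of $\alpha_j$ and $\beta_j$, this is in each case the
inverse of the phase factor in the conjecture. Hence the conjectured value is
$e^\rho h_0=\int_J\phi_0^2\,dx$, as required.

\begin{thebibliography}{99}
\bibitem{os} S.~Odake and R.~Sasaki, ``Solvable discrete quantum mechanics:
$q$-orthogonal polynomials with $|q|=1$ and quantum dilogarithm,''
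arXiv:1406.2768.
\bibitem{r1} S.\,N.\,M.~Ruijsenaars, ``A generalized hypergeometric function
satisfying four analytic difference equations of Askey-Wilson type,''
Commun. Math. Phys. {\bf206} (1999) 639--690.
\bibitem{r3} S.\,N.\,M.~Ruijsenaars, ``A generalized hypergeometric function
III. Associated Hilbert space transform,'' Commun. Math. Phys. {\bf243}
(2003) 413--448.
\bibitem{gl} W.~Groenevelt and R.~Ledoux, ``Multivariate analogues of
Ruijsenaars' hypergeometric function,'' arXiv:2611.00445.
\bibitem{st} J.\,V.~Stokman, ``Hyperbolic beta integrals,''
arXiv:math/0303178.
\bibitem{lr} J.~Lenells and J.~Roussillon, ``Non-polynomial $q$-Askey scheme:
integral representations, eigenfunction properties, and polynomial limits,''
Constr. Approx. (2024).
\bibitem{r00} S.\,N.\,M.~Ruijsenaars, ``Hilbert space theory for
reflectionless relativistic potentials,'' Publ. RIMS {\bf36} (2000) 707--753.
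\bibitem{hr} S.~Haworth and S.~Ruijsenaars, ``Hilbert space theory for
relativistic dynamics with reflection. Special cases,'' J. Integrable Syst.
{\bf1} (2016) xyw003, arXiv:1607.06675.
\bibitem{ha} S.\,W.~Haworth, {\it Dynamics of quantum hyperbolic
Ruijsenaars-Schneider particles via diagonalization of analytic difference
operators}, PhD thesis, University of Leeds (2016).
\bibitem{os2} S.~Odake and R.~Sasaki, ``Reflectionless potentials for
difference Schr\"odinger equations,'' arXiv:1411.2307.
\bibitem{ft} L.\,D.~Faddeev and L.\,A.~Takhtajan, ``On the spectral theory of
one functional-difference operator from conformal field theory,''
arXiv:1408.0307.
\bibitem{ks} A.~Khare and U.\,P.~Sukhatme, ``Scattering amplitudes for
supersymmetric shape-invariant potentials by operator methods,'' J. Phys. A
{\bf21} (1988) L501--L508.
\bibitem{r97} S.\,N.\,M.~Ruijsenaars, ``First order analytic difference
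equations and integrable quantum systems,'' J. Math. Phys. {\bf38} (1997)
1069--1146.
\end{thebibliography}

\end{document}
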